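# Self-Witnessing Recamán Walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is not known whether Recamán's sequence grows subquadratically. Chardine showed that this would follow from an inequality on ±1 walks, the *witness–descent conjecture*: the number $W$ of witnessed up-steps never exceeds the number $D$ of down-steps. We disprove the conjecture by constructing a periodic walk with positive drift in which every up-step is witnessed. In the other direction we prove $W\le\frac53D$ for all walks, improving on the known bound $W\le 2D$. So the best constant in this inequality lies in $(1,\frac53]$, and no inequality of this form can establish subquadratic growth.

## 1 Introduction

Recamán's sequence [2, 3] starts with $a(0)=0$. It continues with $a(n)=a(n-1)-n$ if this number is non-negative and new, and with $a(n)=a(n-1)+n$ otherwise. Trivially $a(n)\le n(n+1)/2$. Computations suggest far slower growth, but even $a(n)=o(n^2)$ is open.

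Chardine [1] approaches this question through the walk $u_n$ that counts additions minus subtractions among the first $n$ steps. For $s<t$ one has
$$a(t)-a(s)=t\,(u_t-u_s)-\sum_{s\le i<t}(u_i-u_s).$$
Hence, if $u_t=u_s+1$ and the sum equals $-1$, then $a(t)-(t+1)=a(s)$, and the next step must be an addition. In this case $s$ is called a *witness*. The condition makes sense for every ±1 walk.

For a finite walk, let $W$ be the number of up-steps that have a witness and $D$ the number of down-steps. By [1, Thm. 7.1], if $c\ge1$ and $W\le cD$ holds for all finite walks, then
$$\limsup_{n\to\infty}\frac{a(n)}{n^2}\le\frac{c-1}{2(c+1)}. \tag{1}$$
The witness–descent conjecture [1, Conj. 7.3] asserts that $c=1$ is admissible, which would give $a(n)=o(n^2)$.

We obtain the following results:

1. There is a periodic walk with positive drift in which every up-step has a witness.
2. Consequently some finite walk has $W>D$. This refutes the conjecture and settles [1, Problem 9.1]. The witnesses can be taken at bounded distance, so the proof by potentials proposed in [1, Problem 9.4] cannot exist.
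3. Every finite walk satisfies $W\le\frac53D$. This settles [1, Problem 9.2], which asks for any constant below 2.

We do not decide whether $a(n)=o(n^2)$.

The construction treats witnesses as a resource. Each visit to a height writes a label there, and each up-step requests a label. Since a label may be requested many times, a walk can write far more than it requests. We show that the number of requested labels can be made exponentially small in the range of heights used, whereas writing prescribed intervals of labels has a cost polynomial in the height. Combining the two gives a walk that supplies all requests of its next period.

**Related work.** The notions of witness and label, and the reduction (1), are due to Chardine [1]. That paper proves $W\le2D$. It verifies the conjecture by computer for all walks of length at most 30, and for walks of any length when only witnesses at distance at most 28 are counted. It proves the conjecture for walks without two consecutive down-steps, and reports that the periodic case was formulated independently in a public Lean development. By a different method it obtains $\limsup a(n)/n^2\le1/14$, and it reports $3/64$ from a longer search. Our constant $\frac53$ gives only $1/8$ in (1), so its interest lies in the inequality itself.

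**Overview.** Sec. 2 introduces labels and the blocks from which our walks are built. In Sec. 3 we write prescribed labels at polynomial cost. In Sec. 4 we construct a walk that writes long intervals while requesting few labels. The main theorems are proved in Sec. 5, and Sec. 6 lists the remaining questions.

## 2 Walks and Labels

**Definition 2.1.** A *walk* is a sequence of integers $(u_t)$, indexed by an interval of $\mathbb Z$, with $u_{t+1}=u_t\pm1$. *Step $t$* leads from height $u_t$ to height $u_{t+1}$. A time $s<t$ *witnesses* step $t$ if
$$u_t=u_s+1\qquad\text{and}\qquad\sum_{s\le i<t}(u_i-u_s)=-1 .$$

A word $v$ over $\{+,-\}$ describes a walk once a starting height is fixed. Unless stated otherwise, that height is 0. We write $|v|$ for the length of $v$.

**Definition 2.2.** For every *level* $r\in\mathbb Z$ let $\Phi_r$ be an integer counter with
$$\Phi_r(t+1)=\Phi_r(t)+u_t-r .$$
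Its additive constant may be chosen freely, separately for each $r$. If $u_s=r$, the walk *writes* the label $\Phi_r(s)$ on level $r$ at time $s$. An up-step $t$ from height $r+1$ *requests* the label $\Phi_r(t)+1$ on level $r$. A request is *met* if its label was written on that level at an earlier time.

The sum in Def. 2.1 equals $\Phi_r(t)-\Phi_r(s)$ for $r=u_s$. Thus an up-step has a witness if and only if its request is met.

We denote by $\Delta_r(v)$ the total change of $\Phi_r$ along $v$. Then
$$\Delta_{r-1}(v)=\Delta_r(v)+|v|. \tag{2}$$

**Example 2.3.** A *bounce at level $j$* is the word $+-$ started at height $j$. It changes $\Phi_r$ by $2(j-r)+1$. Hence $n$ consecutive bounces at level $j$ write $n+1$ consecutive labels on level $j$. They make $n$ requests on level $j-1$, spaced 3 apart.

**Definition 2.4.** When the walk is at height 0, its *head* on level $r\ge1$ is $y_r=\Phi_r-r(r+1)/2$. For $k,n\ge1$ and $i\ge0$, the *block* $B(k,n,i)$ of *level* $k$ is the word
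$$+^k\,(+-)^n\,-^k\,(+-)^i .$$

A block starts and ends at height 0, and stays within the heights $0,\dots,k+1$.

**Lemma 2.5.** *Let $B=B(k,n,i)$ start with heads $y_r$.*

1. *$B$ writes $y_k,y_k+1,\dots,y_k+n$ on level $k$.*
2. *Its requests on positive levels are the labels $y_r+1$ for $1\le r\le k-2$ and, if $k\ge2$, labels in $[y_{k-1}+1,\;y_{k-1}+3n]$ on level $k-1$.*
3. *$|B|=2(k+n+i)$ and $\Delta_k(B)=n-k^2-(2k-1)i$.*

*Proof.* During the initial ascent we have $\Phi_r=y_r$ on arrival at height $r$, and again on arrival at height $r+1$. Together with Ex. 2.3 this gives (1) and (2). The starting heights of the steps of $B$ sum to $k^2+(2k+1)n+i$. Subtracting $k|B|$ gives (3). ∎

## 3 Writing Prescribed Labels

The *mass* $\mu(v)$ of a walk with non-negative heights is the sum of $u_t+1$ over its steps. It bounds the increase of $\Phi_{-1}$ and $\Phi_0$ along $v$.

**Lemma 3.1.** *For every $G\ge2$ there is a constant $C_G$ with the following property. Let $X\ge0$, and let $q$ integer intervals of total size $m$ be given. Suppose that each is assigned to a level $r\in\{1,\dots,G\}$ and is contained in $[0,rX]$. Then there is a walk $P$ from height 0 to height 0, with non-negative heights, such that, when its final heads are normalized to 0:*

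1. *$P$ writes every label of every given interval on the assigned level;*
2. *all requests of $P$ on positive levels are met within $P$;*
3. *$\mu(P)\le 3X+100\,G^{13}m+C_G\,q$.*

The rest of this section proves the lemma. We put $M=12G^2$ and $n_k=M^k$.

### 3.1 The Construction

We build $P$ from right to left, by prepending blocks and bounces at level 0. Let $y_r$ denote the heads at the start of the part built so far; initially $y_r=0$. Prepending $v$ replaces $y_r$ by $y_r-\Delta_r(v)$.

For $1\le r\le G$ we keep a finite set $O_r$ of *outstanding* labels. Initially it is the union of the given intervals on level $r$. We maintain the invariant
$$O_r\subseteq[y_r,\infty). \tag{3}$$
If $O_k\ne\emptyset$, the *gap* of level $k$ is $\min O_k-y_k$, and level $k$ is *due* if its gap is at most $2n_k$. As long as some $O_r$ is non-empty, we make one of two moves.

**Waiting.** If no level is due, prepend one bounce at level 0. This raises $y_r$ by $2r-1\le 2n_r$, so (3) is preserved.

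**Serving.** Otherwise, let $k$ be the highest due level. Put $n=n_k$, $a=\min O_k$ and $g=a-y_k$. Prepend $B=B(k,n,i)$, where $i$ is maximal such that the new head
$$y_k'=y_k+k^2-n+(2k-1)i$$
is at most $a$. Such an $i\ge0$ exists because $n\ge k^2$ and $y_k\le a$. Writing $y'_r$ for the new heads, update the sets as follows:

- remove $[y_k',\,y_k'+n]$ from $O_k$;
- if $k\ge2$, add $[y'_{k-1}+1,\;y'_{k-1}+3n]$ to $O_{k-1}$;
- add $y_r'+1$ to $O_r$ for $1\le r\le k-2$.

By the choice of $i$, and since $g\le2n$,
$$a-2k+2\le y_k'\le a,\qquad (2k-1)i\le g+n-k^2,\qquad |B|\le10n. \tag{4}$$

Serving preserves (3) on every level:

- On level $k$ this follows from $y'_k\le a$.
- On a level $r<k$, (2) gives $\Delta_r(B)\ge\Delta_k(B)+|B|\ge-g+2n\ge0$. So the head does not increase, and all added labels exceed the new head.
- A level $r>k$ was not due, and its head increases by at most $G|B|\le10Gn_k\le n_r$.

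By Lem. 2.5, a label is removed only when the new block writes it, and every request of the new block on a positive level becomes outstanding. Hence items (1) and (2) of Lem. 3.1 hold if the construction terminates.

### 3.2 Counting the Blocks

A block of level $k$ is *continuing* if the preceding move also served level $k$ and the gap is now $g=n_k+1$. A *run* consists of a non-continuing block together with the continuing blocks prepended directly after it. The polynomial bound comes from the fact that the requests of a run overlap.

**Lemma 3.2.** *The labels added to $O_{k-1}$ by a run of $s$ blocks of level $k\ge2$ form an interval of size at most $(1+3/k)\,s\,n_k+2n_k$.*

*Proof.* Let $B$ be continuing, and put $n=n_k$. By (4) we have $\Delta_k(B)\le-n+2k$ and $2i\le 4n/(2k-1)\le 8n/(3k)$. Using (2) and $n\ge12k^2$, we get
$$0\le\Delta_{k-1}(B)\le n+4k+\frac{8n}{3k}\le\Bigl(1+\frac3k\Bigr)n\le3n .$$
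Each block adds an interval of size $3n$. For a continuing block this is the previous interval, shifted to the left by $\Delta_{k-1}(B)$. ∎

The *jobs* on level $k$ are the following intervals:

- the given intervals on level $k$;
- one interval for each run of level $k+1$, as in Lem. 3.2;
- one singleton for each block of level at least $k+2$.

Let $q_k$ be their number and $m_k$ their total size. Let $p_k$ be the number of blocks of level $k$, and put $p_{>k}=\sum_{j>k}p_j$.

No block of level $k$ is prepended while a job on level $k$ is being added. The *residue* of a job consists of those of its labels that have not been removed since the job was added. It is a final segment of the job, because serving removes all outstanding labels up to some bound.

Charge each block of level $k$ to a job whose residue contains $a=\min O_k$. By (4), the block either empties this residue or removes at least $n_k-2k$ labels from it. Therefore
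$$p_k\le\frac{m_k}{n_k-2k}+q_k. \tag{5}$$
By downward induction on $k$, all these quantities are finite. Waiting raises every head, so it cannot go on forever while a label is outstanding. Thus the construction terminates.

Suppose a block of level $k$ does not empty the residue to which it is charged. Then the new gap is $n_k+1$, so the next move prepends either a continuing block or a block of higher level. Hence there are at most $q_k+p_{>k}$ runs of level $k$. Since $q_k\le q+p_{>k}$, there are at most $q+2p_{>k}$ of them. For $k<G$, Lem. 3.2 now gives
$$m_k\le m+\Bigl(1+\frac3k\Bigr)n_{k+1}p_{k+1}+2n_{k+1}\bigl(q+2p_{>k+1}\bigr)+p_{>k+1}, \tag{6}$$
while $m_G\le m$.

Put $V_k=\max_{j\ge k}n_jp_j$ and $V_{G+1}=0$. Since $n_j=M^j$, we have $n_kp_{>k}\le2V_{k+1}/M$. As $10/M\le1/k$, it follows from (6) that
$$m_k\le m+2M^Gq+\Bigl(1+\frac4k\Bigr)V_{k+1}.$$
Multiply (5) by $n_k$, and use $n_k/(n_k-2k)\le1+1/k$ and $q_k\le q+p_{>k}$. With $Z=2m+5M^Gq$ this yields
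$$V_k\le\Bigl(1+\frac{10}k\Bigr)V_{k+1}+Z .$$
Now $\prod_{k<G}(1+10/k)\le\prod_{k<G}(1+1/k)^{10}=G^{10}$, so $V_1\le G^{11}Z$. By (4), the total length $\Lambda$ of all blocks satisfies
$$\Lambda\le10\,G^{12}Z. \tag{7}$$

### 3.3 Bounding the Mass

Let $\Psi$ be the maximum of $(\max O_r-y_r)/(2r-1)$ over the levels with $O_r\ne\emptyset$, and let $\Psi=0$ if there are none. By (3), $\Psi\ge0$ throughout, and initially $\Psi\le X$.

Waiting lowers $\Psi$ by 1. Prepending a block $B$ of level $k$ raises $\Psi$ by at most $G|B|$. Indeed, each head moves by at most $G|B|$, and the added labels are within $3n_k\le G|B|$ of the new heads. So there are at most $X+G\Lambda$ waiting moves, each of mass 3.

The blocks have total mass at most $(G+2)\Lambda$. By (7),
$$\mu(P)\le3X+5G\Lambda\le3X+100\,G^{13}m+250\,G^{13}M^Gq .$$
This completes the proof of Lem. 3.1. ∎

## 4 The Calculus of Schedules

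We next construct a walk that writes long intervals of labels but requests very few. We describe it first on a large scale, ignoring the steps needed to move from one height to another. From here on we fix
$$h=300,\qquad K=3^h,\qquad b=10^6h,\qquad G=b+3 .$$

**Definition 4.1.** A *schedule* is a finite sequence of *phases* $(j,\tau)$, each with a *level* $j\in\mathbb Z$ and a positive rational *length* $\tau$. The phases occupy consecutive intervals of a time axis with parameter $s$.

For $r\in\mathbb Z$ let $x_r(s)$ be the continuous function with $x_r(0)=0$ that has slope $2(j-r)+1$ during every phase of level $j$. Such a phase *paints* on level $j$ the interval traversed by $x_j$. It *reads* on level $j-1$ the interval traversed by $x_{j-1}$.

The *cost* of a schedule is the total length of the intervals it reads, where an interval read repeatedly on the same level is counted once. We write $\lambda S$ for the schedule $S$ with all lengths multiplied by $\lambda$, and juxtaposition for concatenation.

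Cost scales linearly and is subadditive under concatenation. Moreover,
$$x_r(s)=x_j(s)+2(j-r)s\qquad\text{for all }r,j. \tag{8}$$

### 4.1 Cruises

**Definition 4.2.** For $0\le i\le h$ the schedules $C_i(j)$ are defined by
$$C_0(j)=\bigl(j,\tfrac12\bigr)\bigl(j-1,\tfrac12\bigr),\qquad C_{i+1}(j)=\Bigl[\bigl(j+1,\tfrac2{3K}\bigr)\ \tfrac1{3K}C_i(j-3)\Bigr]^K .$$
We put $C(j)=C_h(j)$ and call $\lambda C(j)$ a *cruise at $j$*.

**Lemma 4.3.** *The schedule $C_i(j)$ has length 1, and its phases have levels in $[j-3i-1,\,j+1]$. The function $x_j$ is non-negative throughout and is 0 at the end. The cost is at most $3^{1-i}+3/K$. In particular, $C(j)$ has cost at most $6\cdot3^{-h}$.*

*Proof.* We use induction on $i$; the case $i=0$ is immediate. Consider one of the $K$ rounds of $C_{i+1}(j)$. Its first phase raises $x_j$ by $2/K$. By (8) and the induction hypothesis, the rest of the round never lowers $x_j$ by more than $6/(3K)=2/K$, and has lowered it by exactly this amount at its end.

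So every round starts with $x_j=0$, and the $K$ first phases all read the same interval $[0,2/K]$. The cost is therefore at most $2/K+\frac13(3^{1-i}+3/K)=3^{-i}+3/K$. The claims about length and levels are clear. ∎

By (8), after time $s$ of a cruise at $j$, the function $x_r$ has changed by at least $2(j-r)s$. Equality holds at the end of the cruise.

### 4.2 Painting an Interval

For rational $\lambda>0$ put $\delta=2\lambda/K$, and define
$$F(k,\lambda)=\Bigl[\lambda C(k-1)\ \bigl(\lambda+\tfrac\delta8\bigr)C(k+1)\Bigr]^3\ \lambda C(k-1)\ \bigl(\tfrac\lambda2-\tfrac{3\delta}8\bigr)C(k+1).$$
We say that a schedule *covers* a set on some level if the interiors of the intervals that it paints on that level cover the set.

**Lemma 4.4.** *The schedule $F(k,\lambda)$ has length $15\lambda/2$. It ends with $x_k=-\lambda$ and $x_{k-1}=14\lambda$, and it covers $[-3\lambda/2,\,0]$ on level $k$.*

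*Proof.* A cruise $\lambda C(k-1)$ lowers $x_k$ by $2\lambda$, and a cruise $\lambda'C(k+1)$ raises it by $2\lambda'$. So the four cruises at $k-1$ start with $x_k=0,\ \delta/4,\ \delta/2,\ 3\delta/4$, and the final value of $x_k$ is $-\lambda$. Adding up the lengths gives $15\lambda/2$, and (8) gives the final value of $x_{k-1}$.

Each round of $\lambda C(k-1)$ begins by painting an interval of length $\delta/3$ on level $k$, and lowers $x_k$ by $\delta$ in total. The left endpoints of these intervals, over the four cruises, are all the multiples of $\delta/4$ from $-(K-1)\delta$ to $3\delta/4$. Their interiors therefore cover $(-(K-1)\delta,\,\delta)$, which contains $[-3\lambda/2,0]$. ∎

The schedule we need is
$$S=360\,C(b+2)\ \ F(b-1,15)\ \ F(b,1).$$

**Lemma 4.5.** *The schedule $S$ has the following properties.*

1. *Its phases have levels in $[b-3h-3,\,b+3]$, and its cost is at most $2880\cdot3^{-h}$.*
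2. *For $r\in\{b-1,b\}$ it covers $[x_r^*-\frac12,\,x_r^*+1]$ on level $r$, where $x_r^*$ is the final value of $x_r$.*
3. *During a phase of level $j$ we have $x_r\ge0$ for all $r\le j-1$. At the end, $x_r\ge0$ for all $r\le b+1$.*
4. *For $r\ge b-3h-4$ we have $x_r\le3360\,h$ throughout.*

*Proof.* (1) $S$ has length 480 and is a concatenation of cruises at levels between $b-2$ and $b+2$. Apply Lem. 4.3.

(2) For $r=b$ this is Lem. 4.4. Let $x$ be the value of $x_{b-1}$ after $F(b-1,15)$. That schedule covers $[x-\frac{15}2,\,x+15]$ on level $b-1$, and $x^*_{b-1}=x+14$.

(3) During the first cruise the phases have level at most $b+3$, and $x_r\ge0$ for $r\le b+2$. At its end, $x_r\ge720$ for $r\le b+1$. The remainder has length 120 and consists of cruises at levels at least $b-2$. So it never lowers such an $x_r$ by more than $6\cdot120=720$. Its phases have level at most $b+2$.

(4) The slope of $x_r$ is at most $6h+15\le7h$. ∎

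### 4.3 Translation into Walks

Let $T$ range over the positive integers for which $\tau T$ is an integer for every phase length $\tau$ of $S$. The notation $O(1)$ refers to bounds independent of $T$.

**Lemma 4.6.** *For all sufficiently large such $T$ there is a walk $A$ from height 0 to height $b$, with non-negative heights, such that, when its initial heads are normalized to 0:*

1. *for $r\in\{b-1,b\}$ it writes on level $r$ every integer in $[\Phi_r^*,\ \Phi_r^*+T/2]$, where $\Phi_r^*$ is the final value of $\Phi_r$;*
2. *its requests on positive levels are contained in $O(1)$ integer intervals on levels at most $G$, of total size at most $2880\cdot3^{-h}T+O(1)$, and those on level $r$ lie in $[0,\,rT/100]$;*
3. *its requests on levels $\le0$ occur among its first $O(1)$ steps.*

*Proof.* Define a walk $A'$ starting at height 0. For each phase $(j,\tau)$ of $S$ in turn, it moves monotonically to height $j$ and makes $\tau T$ bounces there. Finally it moves monotonically to height $b$.

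The monotone moves have $O(1)$ steps in total. Let $\varphi_r$ be the value of $\Phi_r$ at the start of $A'$. By Ex. 2.3, at corresponding moments of $A'$ and $S$ we have
$$\Phi_r=\varphi_r+Tx_r+O(1)\qquad(-1\le r\le G). \tag{9}$$
Here a monotone move corresponds to the boundary between two phases, or to the start or end of $S$.

By (9) and Lem. 4.5(1),(3), the requests of $A'$ are on levels below $G$, and there is a constant $E$ such that those on level $r$ are at least $\varphi_r-E$. Put
$$A=B(G,\,G^2+E,\,0)\ A',$$
where we take $E$ to be a positive integer. By Lem. 2.5(3) and (2), the initial block raises each $\Phi_r$ with $r\le G$ by at least $E$. Together with Lem. 2.5(2), this shows that all requests of $A$ on positive levels are non-negative.

(1) The compact interval in Lem. 4.5(2) remains covered if every painted interval is shortened at both ends by a sufficiently small fixed amount. For large $T$, by (9) and Ex. 2.3, the bounces of a phase write every integer in the image of its shortened interval under $x\mapsto\varphi_r+Tx$. Since $\Phi_r^*=\varphi_r+Tx_r^*+O(1)$, the claim follows.

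(2) The initial block and the monotone moves make $O(1)$ requests, which we cover by singletons. By (9), the requests of the bounces lie within $O(1)$ of the images of the intervals read by $S$. For each of these intervals, take the smallest integer interval containing the corresponding requests. Lem. 4.5(1) bounds the total size.

It remains to bound the requests from above. Those of the initial block and of the first ascent of $A'$ are $O(1)$. All others are on levels $r\ge b-3h-4$. By Lem. 4.5(4) they are at most $3360\,hT+O(1)$, which is less than $rT/100$ for large $T$.

(3) After its first ascent, $A'$ stays at heights at least $b-3h-3\ge2$. ∎

## 5 Comparing Witnesses with Descents

We now combine the two constructions. The walk $P$ meets the requests of $A$, and $A$ meets the remaining requests of the next period.

**Theorem 5.1.** *There is a word $z$ with more up-steps than down-steps such that, in the two-sided periodic walk $\cdots zzz\cdots$, every up-step has a witness at distance at most $2|z|$.*

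*Proof.* Let $T$ be large, and take $A$ from Lem. 4.6. Apply Lem. 3.1 to the intervals of Lem. 4.6(2), with $X=T/100$. We obtain a walk $P$ with
$$\mu(P)\le\Bigl(\frac3{100}+288000\,G^{13}\,3^{-h}\Bigr)T+O(1).$$
Since $G^{13}<10^{111}$ and $3^{h}>10^{143}$, we have $\mu(P)\le T/4$ for large $T$.

Put $z=PA$. This walk leads from height 0 to height $b>0$ through non-negative heights. All its requests on positive levels are met within $z$, by Lem. 3.1(1),(2) and Lem. 4.6(2).

Its other requests are on the levels $r\in\{-1,0\}$. By Lem. 4.6(3) they occur in $P$ or among the first $O(1)$ steps of $A$. Up to that point $\Phi_r$ is non-decreasing and has grown by at most $\mu(P)+O(1)$. So for large $T$ these requests lie in $[\Phi_r(0),\ \Phi_r(0)+T/2]$, where time 0 is the start of $z$.

In the periodic walk, the levels $-1$ and $0$ of a copy of $z$ are the levels $b-1$ and $b$ of the preceding copy. By Lem. 4.6(1), that copy has written all labels in these two intervals. ∎

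**Corollary 5.2.** *The witness–descent conjecture is false. There is a constant $c_0>1$ such that some finite walk has $W>c_0D$, even if only witnesses at distance at most $2|z|$ are counted.*

*Proof.* Let $z$ have $U_z$ up-steps and $D_z$ down-steps, so that $U_z>D_z>0$. The walk $z^\ell$ has $W\ge(\ell-1)U_z$ and $D=\ell D_z$. Choose $1<c_0<U_z/D_z$ and let $\ell$ be large. ∎

We turn to the upper bound. Fix a finite walk. For $e\in\mathbb Z$ let $d_e$ be the number of down-steps from $e+1$ to $e$, and let $w_e$ be the number of witnessed up-steps from $e$ to $e+1$.

Up-steps and down-steps between these two heights alternate, so $w_e\le d_e+1$. Call $e$ *tight* if equality holds. Then all up-steps from $e$ are witnessed, and the walk stays at heights at most $e$ until the first of them. Part (1) of the next lemma is the observation behind the bound $W\le2D$ in [1, Prop. 7.2].

**Lemma 5.3.**

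1. *If $w_e\ge1$, then $d_{e-2}\ge1$.*
2. *If $e$ is tight, $d_e\ge1$ and $d_{e-2}=1$, then $d_{e-1}\ge3$.*

*Proof.* Put $r=e-1$.

(1) If $s$ witnesses an up-step $t$ from $e$, then $u_s=r$ and $\Phi_r(t)<\Phi_r(s)$. So the walk steps down from $r$ at some time in $[s,t)$.

(2) Let $t_1<t_2$ be the first two up-steps from $e$, with witnesses $s_1$ and $s_2$. Let $t_0$ be the only down-step from $r$. By the proof of (1), we have $s_1,s_2\le t_0<t_1$.

Between $t_1$ and $t_2$ the walk does not go below $r$, and the steps $t_1$ and $t_1+1$ raise $\Phi_r$ by $1+2$. Hence
$$\Phi_r(s_2)-\Phi_r(s_1)=\Phi_r(t_2)-\Phi_r(t_1)\ge3 .$$
Between $s_1$ and $s_2$ the walk stays at the heights $r$ and $r+1$, so it consists of bounces at level $r$. Each bounce changes $\Phi_r$ by 1. Thus there are at least three of them, and $d_r\ge3$. ∎

**Theorem 5.4.** *Every finite walk satisfies $W\le\frac53D$.*

*Proof.* Put $\sigma_e=2d_{e-2}+3d_e-3w_e$, so that $\sum_e\sigma_e=5D-3W$. We always have $\sigma_e\ge2d_{e-2}-3$, with equality if $e$ is tight. If $e$ is not tight, then $\sigma_e\ge2d_{e-2}\ge0$.

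By Lem. 5.3(1), $\sigma_e$ is therefore negative exactly when $e$ is tight and $d_{e-2}=1$, and in that case $\sigma_e=-1$. Call such an $e$ *poor*. We let each poor $e$ borrow one unit from another index. Put $f=e-2$, so that $d_f=1$.

- *Suppose $f$ is not poor.* If $f$ is tight, then $d_{f-2}\ge2$ and $\sigma_f\ge1$. If $f$ is not tight, then either $w_f=0$ and $\sigma_f\ge3$, or $w_f=1$ and $\sigma_f\ge2$ by Lem. 5.3(1). Let $e$ borrow from $e-2$.
- *Suppose $f$ is poor.* Then $d_{f-1}\ge3$ by Lem. 5.3(2), and so $\sigma_{e-1}\ge2d_{f-1}-3\ge3$. Let $e$ borrow from $e-1$.

An index $g$ lends only to $g+1$ and $g+2$. If it lends to $g+1$, then $\sigma_g\ge3$. If it lends only to $g+2$, then $\sigma_g\ge1$. After all transfers every term is non-negative, and hence $5D-3W\ge0$. ∎

## 6 Conclusion and Further Work

Let $c^*$ be the least constant such that $W\le c^*D$ holds for all finite walks. We have shown that
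$$1<c^*\le\tfrac53 .$$
So the reduction (1) cannot yield $a(n)=o(n^2)$, whatever inequality is used in it. The exact value of $c^*$ is unknown. Our counterexample is very long, and we have made no attempt to shorten it.

At high altitude Recamán's rule has two halves: a step goes up if it has a witness, and it goes down if it has none. The walk of Thm. 5.1 obeys the second half but not the first, since some of its down-steps have witnesses too. It is therefore not a *climber* in the sense of [1, Problem 9.3], and the existence of climbers remains open. Thm. 5.1 shows that a proof excluding them has to use the fact that a witness forces an up-step.
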